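# The solar mixing angle beyond the first survival probability minimum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask where a reactor detector should be placed to measure $\theta_{12}$ when the shape of the unoscillated spectrum is uncertain. The established answer is the first survival probability minimum, at 50–70 km. We show that this holds only up to a finite exposure $X$. If the error on the spectrum is an unknown function with $r$ square-integrable derivatives, every fixed baseline has an error floor. The floor disappears when the baseline grows as $X^{1/(2r+2)}$. The error then falls as $X^{-r/(2r+2)}$, and we obtain the constants in both laws exactly. No arrangement of reactors and separately calibrated detectors has a better exponent. In an explicit example with free normalisation, a detector at 201 km with finite exposure has an error 40% below that of any detector within 70 km with unlimited exposure. The treatment is analytic and idealises the detector.

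## 1 Introduction

The JUNO experiment, 52.5 km from its reactors, has measured $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$ eV$^2$ [1]. Its error on $\sin^2\theta_{12}$ is forecast to reach 0.5% in six years and 0.3% in twenty [2]. This bears out the proposal of Goswami, Bandyopadhyay and Choubey [3, 4]. They traced the weak $\theta_{12}$ sensitivity of KamLAND to its position near a survival probability maximum (SPMAX). They advocated a detector at the first minimum (SPMIN), at 70 km, for an accuracy of about 10%. Later studies improved this to about 2% and placed the best baseline at 50–70 km [5, 6]; see also [7].

At high statistics the reactor spectrum becomes the obstacle. Ciuffoli, Evslin, Grassi and Zhang [8] pointed out that a single detector cannot distinguish a shift of $\theta_{12}$ from a suitable deformation of the spectrum. They estimated the resulting floor at JUNO as $\delta(\sin^22\theta_{12})=0.0035$. The known remedies use an outside measurement of the spectrum [2, 8], identical detectors [9], or a movable reactor [7, 10]. Two other works bear on our question. Ref. [5] credits Bouchiat [11] with the idea of using a minimum together with the following maximum. Zhang and Cao [12] found numerically that the best baseline for $\theta_{13}$ moves from 1.3 to 2.9 km as the statistics grow.

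In this article we show that one detector and one reactor site suffice to remove the floor, and we solve the baseline optimisation at large exposure. The reason is simple. At long distances the oscillation varies with energy faster than the error on the spectrum can, so each SPMAX normalises the neighbouring SPMIN. To our knowledge the resulting laws for the baseline and the error are new.

## 2 Oscillation parameters from an uncertain spectrum

Let $x=1/E$, $k=\Delta m^2_{21}/2$, $\omega=kL$ and $y=\omega x$. In vacuum, with the atmospheric oscillation averaged,

$$
P_{ee}=\frac{c_{13}^4+s_{13}^4}{1+m}\,p(y),\qquad p(y)=1+m\cos y,\qquad m=\frac{\sin^22\theta_{12}}{2-\sin^22\theta_{12}+2\tan^4\theta_{13}} .
\tag{1}
$$

Thus $\theta_{12}$ is measured by the modulation depth $m$, with the octant taken from solar data. For the values of [1] and $s_{13}^2=0.022$,

$$
m=0.732,\qquad \omega=0.1872\ {\rm MeV}\times\frac{L}{\rm km},\qquad \frac{\delta\sin^2\theta_{12}}{\sin^2\theta_{12}}=1.398\,\delta m .
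\tag{2}
$$

We write $q=\sqrt{1-m^2}=0.6813$ and $t=m/(1+q)=0.4354$, and denote the average over a period of $y$ by $\langle\cdot\rangle$. We shall use the standard integrals

$$
\Big\langle\frac{\cos\ell y}{p}\Big\rangle=\frac{(-t)^\ell}{q},\qquad \Big\langle\frac{\cos\ell y}{p^2}\Big\rangle=\frac{(-t)^\ell(1+\ell q)}{q^3}.
\tag{3}
$$

On a fixed energy window the expected density of events in $x$ is

$$
n(x)=\frac{X}{L^2}\,f(x)\,e^{g(x)}\,p(\omega x).
\tag{4}
$$

Here $X$ is power × mass × time, and $f$ is a smooth positive reference spectrum. The unknown function $g$ collects all errors on the non-oscillating factor: flux, cross-section and efficiency, or the residual mismatch with a near detector. We do not parametrise $g$. We limit only its roughness, through

$$
R[g]=\frac1{M^2}\int\rho(x)\,\big(g^{(r)}\big)^2dx ,
\tag{5}
$$

with an integer $r\ge1$ and a smooth positive weight $\rho$. The normalisation is free, since constants have $R=0$.

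Our numerical examples use $r=1$ and $\rho=x$, for which $M^2R=\int(dg/d\ln E)^2\,d\ln E$. A Gaussian bump of height 10% and relative width 10%, similar to the observed 5 MeV bump, then has $R=1$ for $M\simeq0.3$.

We also leave free a phase distortion $\phi(x)=\sum_i\kappa_i\phi_i(x)$, with finitely many smooth, linearly independent $\phi_i$. The choice $\phi_1=x$ makes $\Delta m^2_{21}$ free, and the other terms describe the energy scale. Put

$$
\psi=\partial_m\ln p=\frac{\cos y}{p},\qquad \eta=\partial_y\ln p=-\frac{m\sin y}{p}.
$$

The usual linearised $\chi^2$, with $R$ as the pull term, gives the $1\sigma$ error $\sigma$ on $m$:

$$
\frac1{\sigma^2}=\min_{g,\kappa}\Big\{\int n\,(\psi+\phi\,\eta+g)^2dx+R[g]\Big\},
\tag{6}
$$

where $n$ is taken at $g=0$.

Any trial $g$ in (6) bounds $\sigma$ from below. For a bound from above, let $v$ vanish at the ends of the window together with its first $r-1$ derivatives. Set $w=(-1)^rv^{(r)}$, and suppose that $\int w\phi_i\eta\,dx=0$ for all $i$. Integration by parts gives

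$$
\int w\psi\,dx=\int w(\psi+\phi\eta+g)\,dx-\int v\,g^{(r)}dx .
$$

The Cauchy–Schwarz inequality then yields

$$
\sigma^2\le\frac{\int w^2/n\;dx+M^2\int v^2/\rho\;dx}{\big(\int w\psi\,dx\big)^2}.
\tag{7}
$$

Equality holds for $v=-\rho g^{(r)}/M^2$ at the minimum of (6), where the Euler–Lagrange equation reads $w=n(\psi+\phi\eta+g)$.

Eq. (7) describes an actual measurement. One adjusts $m$ in $n$ until the sum of $w/n$ over the observed events vanishes. To leading order, the first term of (7) is the variance of the result. The second is the largest squared bias over all $g$ with $R[g]\le1$. This link between penalised fits and worst-case errors is known in statistics [13].

## 3 Impact of the spectral uncertainty on an SPMIN experiment

Insert $\kappa=0$ and $g=-s\psi$ in (6), and minimise over the number $s$. This gives

$$
\sigma^2\ \ge\ \frac1{\int n\psi^2dx}+\frac1{R[\psi]}\ \ge\ c_1\frac{L^2}{X}+c_2\frac{M^2}{L^{2r}},
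\tag{8}
$$

where $c_1,c_2>0$ do not depend on $L$, $X$ or $M$. The last term survives at infinite exposure. It expresses the degeneracy of [8]: replacing $m$ by $m'$ and adding $\ln(p_m/p_{m'})$ to $g$ leaves the spectrum unchanged.

For $r=1$ and $\rho=x$ the floor can be evaluated. Eq. (3) and $\psi=(1-1/p)/m$ give

$$
\langle\psi'^2\rangle=\frac{2}{m^2q^2}\sum_{\ell\ge1}\ell^2t^{2\ell}=\frac1{2q^5}.
$$

We have $M^2R[\psi]=\int y\,\psi'(y)^2dy$, and $\psi'^2$ is symmetric about each SPMIN. Hence

$$
\int_{2\pi j}^{2\pi(j+1)}y\,\psi'^2dy=(2j+1)\frac{\pi^2}{q^5}=67.2\,(2j+1).
\tag{9}
$$

The second SPMIN therefore contributes three times as much as the first to $R[\psi]$, and the third five times as much.

For $L\le70$ km and $E\ge1.8$ MeV one has $y\le7.28<2\pi+1$. Beyond $2\pi$ we use $\psi'^2\le(y-2\pi)^2/(1+m\cos1)^4$, which shows that this part adds less than 0.65. So $M^2R[\psi]<68$, and

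$$
\frac{\delta\sin^2\theta_{12}}{\sin^2\theta_{12}}\ \ge\ 0.169\,M\qquad\text{for all }L\le70\text{ km and all }X .
\tag{10}
$$

We note the following.

- The bound holds for every reference spectrum, even with $\Delta m^2_{21}$ known exactly.
- A prior of width $\sigma_N$ on the normalisation does not remove the floor. Since $|\partial_m\ln P_{ee}|\le2/q^2$, it gives $\sigma^{-2}\le68/M^2+(2/q^2\sigma_N)^2$.
- For $r=0$, which describes errors uncorrelated in energy, $R[\psi]$ is bounded as $L$ grows, and no baseline removes the floor. The gain found below comes from the correlation of the error between nearby energies.

## 4 Closer look at long baselines

Eq. (8) suggests that $L$ should increase with $X$. We now prove this and find the best attainable error. Define

$$
J(\lambda)=\frac1{q(1+q)}-\cfrac{1/2}{1+\lambda-\dfrac{m^2}{2}-\cfrac{m^2/4}{1+2^{2r}\lambda-\cfrac{m^2/4}{1+3^{2r}\lambda-\cdots}}}
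\tag{11}
$$

and

$$
K(\xi)=\int\xi f\,J\Big(\frac{\rho}{\xi f}\Big)dx,\qquad K_*=\max_{\xi>0}\ \xi^{-r/(r+1)}K(\xi).
\tag{12}
$$

Let $\xi_*$ be a point where the maximum is reached, and put $Z=M^2k^2X$. Our main result is that, as $X\to\infty$,

$$
\boxed{\ \min_L\sigma=\frac{M}{\sqrt{K_*}}\;Z^{-\frac{r}{2r+2}}\,\big(1+o(1)\big),\qquad\text{attained with}\quad L=\frac1k\Big(\frac{Z}{\xi_*}\Big)^{\frac1{2r+2}}.\ }
\tag{13}
$$

The derivation uses the two-scale method of periodic homogenisation [14].

**The limit of many oscillations.** Let $U(x,y)>0$ and $F(x,y)$ be smooth and $2\pi$-periodic in $y$. With both evaluated at $y=\omega x$, define

$$
Q_\omega[F]=\min_g\int\Big[U(F+g)^2+\rho\,\omega^{-2r}\big(g^{(r)}\big)^2\Big]dx .
$$

We claim that, as $\omega\to\infty$,

$$
Q_\omega[F]\to\int e(x)\,dx,\qquad e(x)=\min_\gamma\big\langle U(F+\gamma)^2+\rho\,(\partial_y^r\gamma)^2\big\rangle ,
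\tag{14}
$$

where $\gamma$ runs over periodic functions of $y$.

The last minimisation is coercive because $U>0$. Its minimiser $\gamma(x,y)$ is therefore unique and smooth in both variables, and it satisfies

$$
U(F+\gamma)+(-1)^r\rho\,\partial_y^{2r}\gamma=0 .
\tag{15}
$$

Multiplying by $\gamma$ and averaging gives $e=\langle U(F+\gamma)F\rangle$. We also use the fact that $\int H(x,\omega x)\,dx\to\int\langle H\rangle\,dx$ for any continuous $H$ periodic in $y$.

The trial function $g=\gamma(x,\omega x)$ has $\omega^{-r}g^{(r)}=\partial_y^r\gamma+O(1/\omega)$. Hence $\limsup Q_\omega\le\int e\,dx$.

For the opposite inequality, take a smooth cutoff $0\le\zeta(x)\le1$ that vanishes near the ends of the window. Put

$$
v=-\zeta\rho\,\omega^{-r}(\partial_y^r\gamma)(x,\omega x),\qquad w=(-1)^rv^{(r)} .
$$

By (15), $w=\zeta U(F+\gamma)+O(1/\omega)$. For every $g$, completing squares gives

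$$
U(F+g)^2\ge2w(F+g)-\frac{w^2}U,\qquad \frac{\rho\,(g^{(r)})^2}{\omega^{2r}}\ge-2vg^{(r)}-\frac{\omega^{2r}v^2}{\rho}.
$$

We add these and integrate. The terms containing $g$ cancel by parts, and we obtain

$$
Q_\omega\ge\int\Big[2wF-\frac{w^2}{U}-\frac{\omega^{2r}v^2}{\rho}\Big]dx\ \longrightarrow\ \int(2\zeta-\zeta^2)\,e\,dx .
$$

Letting $\zeta\to1$ proves (14).

**The mass splitting and the energy scale.** Set $\xi=Z/\omega^{2r+2}$ and $U=\xi f(x)p(y)$. Then (6) reads

$$
\frac{M^2}{\omega^{2r}\sigma^2}=K_\omega(\xi)\equiv\min_\kappa Q_\omega[\psi+\phi\eta].
\tag{16}
$$

The quantity $Q_\omega[\alpha\psi+\phi\eta]$ is a quadratic form in the finitely many variables $(\alpha,\kappa_i)$. By (14), its matrix converges.

The functions $p$ and $\psi$ are even in $y$, while $\eta$ is odd. The limit therefore has no term mixing $\alpha$ with $\kappa$. Its $\kappa$ block is positive definite, because $\eta$ is not constant and the $\phi_i$ are independent. We may thus interchange the limit and the minimum over $\kappa$. This gives $K_\omega(\xi)\to K(\xi)$, with $K$ as in (12) and

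$$
J(\lambda)=\min_\gamma\big\langle p(\psi+\gamma)^2+\lambda(\gamma^{(r)})^2\big\rangle .
\tag{17}
$$

Leaving $\Delta m^2_{21}$ and the energy-scale parameters free costs nothing at leading order.

**The function $J$.** Since $p\psi=\cos y$, the minimum in (17) is

$$
J=\langle p\psi^2\rangle-\langle\cos y\;\mathcal H^{-1}\cos y\rangle,\qquad \mathcal H=p+\lambda(-\partial_y^2)^r .
$$

Eq. (3) gives $\langle p\psi^2\rangle=1/[q(1+q)]$. In the orthonormal basis $1,\sqrt2\cos y,\sqrt2\cos2y,\dots$, the positive operator $\mathcal H$ is tridiagonal, with

$$
\mathcal H_{00}=1,\qquad \mathcal H_{\ell\ell}=1+\lambda\ell^{2r},\qquad \mathcal H_{01}=\frac m{\sqrt2},\qquad \mathcal H_{\ell,\ell+1}=\frac m2\qquad(\ell\ge1).
$$

The second term of $J$ is $\frac12(\mathcal H^{-1})_{11}$. Eliminating the other rows one at a time gives (11). As a check, at $\lambda=0$ the denominator in (11) sums to $q(1+q)/2$, so that $J(0)=0$.

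**The best baseline.** Eq. (16) can be rewritten as

$$
\sigma^{-2}=M^{-2}Z^{r/(r+1)}\;\xi^{-r/(r+1)}K_\omega(\xi).
$$

At fixed $X$, choosing $L$ is the same as choosing $\xi$. The trial functions $g=0$ and $g=-\psi$ show that $K_\omega(\xi)\le C\min(\xi,1)$, with one constant $C$ for all $\omega$. So $\xi^{-r/(r+1)}K_\omega$ is uniformly small at both small and large $\xi$. Since $K>0$, for large $X$ we need only consider a fixed compact range of $\xi$.

On this range $\omega\to\infty$ as $X\to\infty$. Each $K_\omega$ is non-decreasing in $\xi$ and the limit $K$ is continuous, so the convergence is uniform. The maximum therefore tends to $K_*$, which proves (13).

Three consequences follow.

- The optimal baseline is unbounded. For $r=1$ it grows as $X^{1/4}$ and the error falls as $X^{-1/4}$. For large $r$ the error approaches the statistical law $X^{-1/2}$.
- With many oscillations and $\xi\ll1$, $J$ tends to $1/[q(1+q)]=0.873$. Then $N$ detected events give $\delta\sin^2\theta_{12}/\sin^2\theta_{12}=1.50/\sqrt N$.
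- A normalisation prior does not change (13). It adds a non-negative term to $Q_\omega$, and this term is $O(\omega^{-2r})$ for our trial function.

## 5 A dedicated reactor experiment at 201 km

The gain already appears with two oscillations in the window. Take $r=1$, $\rho=x$ and $\omega=12\pi$ MeV, which corresponds to $L=201.4$ km. The SPMAX points then lie at 6, 3 and 2 MeV, and the SPMIN points at 4 and 2.4 MeV. In this section the energy scale is taken as calibrated, and $\Delta m^2_{21}$ has an external relative error $\delta$.

As a benchmark we take $f=2\times10^4\,\Phi(E)$, with $X$ in GW kt yr, $L$ in km, energies in MeV, and

$$
\Phi=E^2E_ep_e\,e^{0.870-0.160E-0.091E^2},\qquad E_e=E-1.293,\qquad p_e=\sqrt{E_e^2-0.511^2}.
$$

This is the $^{235}$U spectrum times the leading-order cross-section [15]. The prefactor corresponds to $7.2\times10^{31}$ protons per kt and 200 MeV per fission. It includes the constant in (1) and a factor of about 2/3 for efficiency and fuel composition.

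Since $\ln\Phi$ is concave, its minimum on any interval lies at an end point. This gives the following bounds.

| $E$ (MeV) | 4–6 | 3–4 | 2.4–3 | 2–2.4 |
|---|---|---|---|---|
| $\Phi$ is at least | 27.3 | 16.2 | 6.0 | 1.66 |

We apply (7) on each period $2\pi j\le y\le2\pi(j+1)$, for $j=1,2$. We choose $v_j=-V/(2\pi D)$ and $w_j=\omega W/(2\pi D)$, where

$$
V=\sin y-\tfrac12\sin2y,\qquad W=V'=\cos y-\cos2y,\qquad D=\langle W\psi\rangle .
$$

Then $v_j$ vanishes at both ends of the period, and $\int w_j\psi\,dx=1$. We have $\langle V^2\rangle=5/8$, and (3) gives

$$
D=\frac{t(1+t)}{mq}=1.253,\qquad S\equiv\Big\langle\frac{W^2}p\Big\rangle=\frac{1+t+\frac12t^2+t^3+\frac12t^4}{q}=2.393 .
$$

Both $W^2/p$ and $V^2$ are symmetric about the SPMIN at $y_j=(2j+1)\pi$. In the statistical term we may therefore replace $1/\Phi$ by the mean $h_j$ of its upper bounds on the two half-periods. The table gives $h_1=0.0492$ and $h_2=0.385$. In the systematic term we use

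$$
\frac12\Big(\frac1{y_j+u}+\frac1{y_j-u}\Big)\le\frac{y_j}{y_j^2-\pi^2}\qquad(|u|\le\pi).
$$

The numerator of (7) for period $j$ is then at most

$$
\sigma_j^2=\frac{\omega}{2\pi}\,\frac{S}{D^2}\,\frac{h_jL^2}{2\times10^4\,X}+\frac{5M^2}{64\pi^2D^2}\,\frac{2j+1}{j(j+1)} .
$$

Numerically,

$$
\sigma_1^2\le\frac{0.92}X+0.0076M^2,\qquad \sigma_2^2\le\frac{7.2}X+0.0043M^2 .
\tag{18}
$$

A relative shift of $\Delta m^2_{21}$ changes $\ln n$ in proportion to $y\eta$. With the external prior, the same Cauchy–Schwarz step adds $\delta^2(\int wy\eta\,dx)^2$ to the numerator of (7). Put $y=y_j+u$, so that $\eta=2\sum_{\ell\ge1}t^\ell\sin\ell u$ and $W=-\cos u-\cos2u$. The term containing $y_j$ vanishes by parity. Using $\langle u\sin\ell u\rangle=(-1)^{\ell+1}/\ell$ and summing the series, we find for both periods

$$
\int w_j\,y\eta\,dx=\frac1D\Big[\frac2m+\frac12-\Big(\frac4{m^2}+\frac2m-2\Big)\ln(1+t)\Big]=0.215 .
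$$

The two periods are disjoint, so we combine them with weights proportional to $\sigma_j^{-2}$. The result is

$$
\sigma^2\le\big(\sigma_1^{-2}+\sigma_2^{-2}\big)^{-1}+(0.215\,\delta)^2 .
\tag{19}
$$

The first term drops below the floor $M^2/68$ of Section 3 once $M^2X\ge100$. For $M^2X\ge900$,

$$
\frac{\delta\sin^2\theta_{12}}{\sin^2\theta_{12}}\le\sqrt{(0.100\,M)^2+(0.31\,\delta)^2},
\tag{20}
$$

to be compared with $0.169\,M$ in (10). Table 1 lists some cases.

| $M$ | $L\le70$ km, any $X$, free normalisation | $L\le70$ km, any $X$, $\sigma_N=2\%$ | 201 km, free normalisation | $X$ at 201 km (GW kt yr) |
|---|---|---|---|---|
| 0.3 | $\ge5.0\%$ | $\ge0.64\%$ | $\le3.0\%$ | $10^4$ |
| 0.03 | $\ge0.50\%$ | $\ge0.40\%$ | $\le0.32\%$ | $10^6$ |
| 0.01 | $\ge0.169\%$ | $\ge0.16\%$ | $\le0.14\%$ | $9\times10^6$ |

*Table 1. Bounds on the relative $1\sigma$ error on $\sin^2\theta_{12}$. We take $\delta=0.3\%$, the six-year forecast of [2]. Twenty years of JUNO correspond to $X\simeq10^4$ GW kt yr.*

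With free normalisation the long baseline wins in every row. Against a 2% normalisation prior, our bounds establish a gain in the last two rows.

The gain with free normalisation also survives a known background. Suppose the background is at most $\beta$ times the mean signal $Xf/L^2$. Then $S$ is replaced by $S+\beta\langle W^2/p^2\rangle$, which equals $S+7.19\beta$ by (3). For $\beta=1$ the coefficient 0.100 in (20) becomes 0.132, still below 0.169.

## 6 Other experimental configurations

**Several reactors and detectors.** We now show that no layout improves the exponent in (13). Let each detector record the summed signal of any set of reactors, as KamLAND does. Let each have its own unknown $g$ with $R[g]\le1$, and let the exposures $X_i$ of all reactor–detector pairs add up to $X$.

A given detector sees the spectrum $\nu fe^g(1+mC)$, where

$$
\nu=\sum_i\frac{X_i}{L_i^2},\qquad C(x)=\sum_ia_i\cos(kL_ix),\qquad a_i=\frac{X_i}{\nu L_i^2}.
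$$

Split $C=C_<+C_>$ according to whether $L_i\le L_0$ or $L_i>L_0$. Let $a_>\le1$ be the total weight in $C_>$. For small $\epsilon>0$ define

$$
G(z)=\ln\frac{1+mz}{1+(m+\epsilon)z}.
$$

On $[-1,1]$, this function and each of its derivatives are $O(\epsilon)$. We compare the hypothesis $(m,\ g=0)$ with the hypothesis $(m+\epsilon,\ g=G(C_<))$. Below, $c$ denotes positive constants independent of the layout.

Since $|C_<^{(j)}|\le(kL_0)^j$, the chain rule gives $|g^{(r)}|\le c\,\epsilon(kL_0)^r$. Hence $R[g]\le1$ if we choose $(kL_0)^r$ to be a suitable constant times $M/\epsilon$.

The logarithm of the ratio of the two spectra is $G(C_<)-G(C)$, whose modulus is at most $c\,\epsilon\,a_>$. The full Poisson $\Delta\chi^2$ between the hypotheses therefore obeys

$$
\Delta\chi^2\le c\,\epsilon^2\sum_{\rm detectors}\nu\,a_>^2\le c\,\frac{\epsilon^2X}{L_0^2}=c'Z\Big(\frac\epsilon M\Big)^{2+2/r}.
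$$

This is below 1 when $\epsilon$ is a small enough constant times $MZ^{-r/(2r+2)}$. No such layout can resolve a shift of that size.

The argument does not cover schemes in which the same $g$ is observed separately at two baselines. Examples are strictly identical detectors or a movable reactor [7, 9, 10].

**Backgrounds.** Suppose there is a known smooth background $XB(x)>0$, as for a detector of growing mass at fixed reactor power. The weight $n$ in (6) becomes $n^2/(n+XB)$. With $\xi=M^2X/(L^4\omega^{2r})$, the scaled weight is at most $U=\xi f^2p^2/B$ and tends to it uniformly as $L\to\infty$. This $U$ is positive and even in $y$, so (14) and the subsequent limit arguments apply unchanged. The floor is still removed, now with $\sigma\propto X^{-r/(2r+4)}$ at $L\propto X^{1/(2r+4)}$.

**Effects not included.** We have neglected matter effects, uncertainties on the backgrounds, and the energy resolution. A resolution of $3\%/\sqrt{E_{\rm vis}/{\rm MeV}}$ damps the modulation by $\exp[-\frac12(y\sigma_E/E)^2]$. At the two minima of Section 5 this is about 1% and 3%, and a real analysis must correct for it. At much longer baselines the damping would end the scaling (13).

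A detector that resolves the atmospheric oscillation, as JUNO does, also has a floor, because the trial function $g=-\partial_m\ln P_{ee}$ remains available. Its value can be lower than (10), which assumes the averaged probability (1).

## 7 Conclusions

The first SPMIN ceases to be the best place to measure $\theta_{12}$ once the statistics outgrow the knowledge of the spectrum. Every fixed baseline has an error floor, which for our benchmark class is at least $0.169\,M$ within 70 km. A single detector whose distance grows with the exposure has no floor. Its smallest error and best baseline are given by (13), and no layout of separately calibrated detectors improves the exponent. At 201 km the error can be brought down to about $0.10\,M$.

The improvement concerns the ultimate precision and the robustness against unparametrised spectral errors, and it is derived for an idealised detector. It does not lower the JUNO forecast [2] at JUNO's exposure under JUNO's own error model. As Table 1 shows, our example goes below 0.3% only with much larger exposures.
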